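\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Blow-Up of a Lipschitz Graph]
{The Involutive Structure on the\\[8pt] Blow-Up of a Lipschitz Graph in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}
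A locally integrable involutive structure is hypocomplex if its only local
solutions are the holomorphic functions of its first integrals. Eastwood and
Graham \cite{eg1} proved that the real blow-up of $\R^n$ in $\C^n$ carries a
structure with this property, and showed that this fact is a reformulation of
the Edge of the Wedge Theorem. A neighborhood of a point on the exceptional
hypersurface blows down to two opposite wedges, and hypocomplexity says that
holomorphic functions with a common boundary value extend across the edge,
however narrow the wedges may be.

The edge need not be flat. Curved edges were treated by Pinchuk \cite{p},
Bedford \cite{be}, and Ayrapetyan and Henkin \cite{ah}. Wedges inside smooth
CR or hypo-analytic manifolds were studied later in \cite{eg2}, which also
constructs the corresponding blow-ups, and in \cite{zz}. As regards the
regularity of the edge, the best result known to us is that of Rosay
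\cite{ro}, in which the edge is of class $C^1$. In all these results the edge
is close to a plane on small scales.

Here we drop that assumption. Our edge is a graph
$$E=\{x+i\phi(x):x\in\R^n\},\qquad n\geq 2,$$
where $\phi:\R^n\to\R^n$ is only $L$-Lipschitz, and our wedges are the parts
of $E\pm i\G$ near a point of $E$, for an open convex cone $\G$. Let $\omega$
be the opening of the narrowest dihedral angle containing $\G$, or $\pi/2$ if
that is smaller. We prove that the Edge of the Wedge Theorem holds for all
$L$-Lipschitz edges \emph{if and only if}
\begin{equation}\label{sharp}
L^2<\sin\omega .
\end{equation}
For example, it holds for the positive orthant exactly when $L<1$. The same
criterion applies to any two convex cones, opposite or not. No growth
condition is imposed at the edge, and the relative size of the domain of
extension depends only on $L$ and the cones.

For $L<1$ the blow-up of $E$ has an involutive structure with bounded
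measurable coefficients, and (\ref{sharp}) determines how large a convex set
of normal directions is needed to force a solution to be a holomorphic
function of the first integrals. The case $L=0$ is the theorem of
\cite{eg1}. We also show that the blow-up is hypocomplex over almost every
point of $E$, and over every point if $\phi$ is differentiable. On the other
hand, however small $L>0$ may be, hypocomplexity can fail over a whole
hypersurface of $E$.

Replacing $E$ by a plane introduces errors of order $L$, while (\ref{sharp})
allows cones of width about $L^2$. The proof therefore cannot treat $E$ as a
perturbation of a plane. We consider instead an extremal problem for analytic
discs with boundary in the wedges. If the discs missed a point, a Lagrange
multiplier would give a holomorphic map whose real part lies in one dual cone
on each half of the circle, and whose imaginary part is at most $L$ times its
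real part in length. A weighted inequality for conjugate functions shows that
(\ref{sharp}) rules out such a map.

In \S\ref{invstr} we define the involutive structure and state the results on
hypocomplexity. The discs are constructed in \S\ref{discs}. In \S\ref{eow} we
prove the Edge of the Wedge Theorem and apply it to the blow-up. The example
which shows that (\ref{sharp}) is necessary is given in \S\ref{example}.

\section{The Involutive Structure}\label{invstr}
We refer to \cite{t} for the general theory of involutive structures.
Throughout, $n\geq2$, lengths are Euclidean, and $z\cdot w=\sum z_jw_j$ is
the complex bilinear product. We suppose that $\phi:\R^n\to\R^n$ satisfies
$$|\phi(x)-\phi(x')|\leq L|x-x'|,$$
and set $Z(x)=x+i\phi(x)$ and $E=Z(\R^n)$. A map given only on a closed ball
can be extended with the same $L$ by composing with the nearest point
projection, so our results are local. Each point of $\C^n$ is uniquely of
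the form $Z(x)+iy$ with $x,y\in\R^n$, and we put
$$\Omega(r)=\{Z(x)+iy:|x|<r,\ |y|<r\}.$$

By a \emph{cone} we mean a nonempty open convex cone $\G\neq\R^n$ with vertex
at the origin. Its dual is
$\G^\circ=\{\xi:\xi\cdot y\geq0\text{ for all }y\in\G\}$. Given two cones
$\G_\pm$, let $\alpha$ be the least angle between a nonzero vector of
$\G_+^\circ$ and a nonzero vector of $\G_-^\circ$, and define
$$\omega(\G_+,\G_-)=\min(\alpha,\pi/2).$$
Then $\omega(\G,-\G)$ is the number $\omega$ of \S\ref{intro}. For a circular
cone of half-angle at most $\pi/4$ it is the full aperture.

To blow up $E$ we blow up the origin in the variable $y$. Thus
$$B=\{(x,y,l)\in\R^n\times\R^n\times\R\bP^{n-1}:y\in l\},\qquad
b(x,y,l)=Z(x)+iy,$$
and the exceptional hypersurface is $\Sigma=\{y=0\}$. For smooth $\phi$ this
is the usual real blow-up. Where $l\not\subset\{y_1=0\}$ we have coordinates
$(x,s,t)$, in which $l$ is spanned by $v(t)=(1,t_2,\ldots,t_n)$ and
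$y=sv(t)$.

Suppose that $L<1$. Then $I+i\phi'(x)$ has a uniformly bounded inverse, so
there are vector fields $M_1,\ldots,M_n$ on $\R^n$ with bounded measurable
coefficients such that $M_jZ_k=\delta_{jk}$ almost everywhere. The forms
$db_1,\ldots,db_n$ are independent, and their annihilator $\V$ is spanned by
\begin{equation}\label{fields}
\partial_s-i\,v(t)\cdot M\qquad\text{and}\qquad
\partial_{t_j}-isM_j,\quad 2\leq j\leq n.
\end{equation}
This is the involutive structure on $B$. We write
$db=db_1\wedge\cdots\wedge db_n$ and $dZ=dZ_1\wedge\cdots\wedge dZ_n$.

\begin{definition}
A \emph{solution} on an open subset of $B$ is a locally integrable function
$f$ such that
\begin{equation}\label{weak}
\int f\,db\wedge d\gamma=0
\end{equation}
for all smooth $(n-1)$-forms $\gamma$ compactly supported in a coordinate
patch of that subset. If $\phi$ is smooth, we also allow $f$ to be a
distribution. The structure is \emph{hypocomplex} at $m\in B$ if each
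solution near $m$ equals $h\circ b$ on some neighborhood of $m$, with $h$
holomorphic near $b(m)$.
\end{definition}

For smooth $\phi$, (\ref{weak}) says that the vector fields (\ref{fields})
annihilate $f$, so these are the standard notions. For locally integrable
$f$, mollification shows that (\ref{weak}) remains true for
$\gamma=u\,dw_1\wedge\cdots\wedge dw_{n-1}$ with $u,w_j$ Lipschitz and $u$
compactly supported. As $b$ is locally bi-Lipschitz off $\Sigma$, it follows
that $f\circ b^{-1}$ satisfies the Cauchy--Riemann equations off $E$.
Mollification also shows that $h\circ b$ is a solution whenever $h$ is
holomorphic.

For a cone $\G$, set
$$\M(r)=\{(x,y,l)\in B:|x|<r,\ |y|<r,\ l\cap\G\neq\emptyset\}.$$
Our main result on the blow-up is as follows.

\begin{theorem}\label{main}
Let $0\leq L<1$, let $\G$ be a cone, and let $\omega=\omega(\G,-\G)$.
\begin{enumerate}
\item If $L^2<\sin\omega$, there is $\e>0$, depending only on $L$ and $\G$,
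with the following property. For every $L$-Lipschitz $\phi$ and every $r>0$,
each solution on $\M(r)$ equals $h\circ b$ on $\M(\e r)$ for some $h$
holomorphic on $\Omega(\e r)$.
\item If $L^2\geq\sin\omega$, there are a piecewise linear $L$-Lipschitz
$\phi$ and a continuous solution on $\M(1)$ which has no such representation
for any $\e>0$.
\end{enumerate}
\end{theorem}

As $\G$ and $r$ vary, the sets $\M(r)$ contain a neighborhood basis at each
point over $Z(0)$. So for $\phi=0$ the first part gives the hypocomplexity
theorem of \cite{eg1}, distribution solutions included.

For an individual edge, arbitrarily narrow cones suffice at most points. To
say where, we use the flatness numbers of Jones,
$$\beta(x,\rho)=\rho^{-1}\inf_{A}\sup_{|x'-x|\leq\rho}|\phi(x')-A(x')|,$$
the infimum being over affine maps $A:\R^n\to\R^n$.

\begin{theorem}\label{hypo}
Let $0<L<1$.
\begin{enumerate}
\item If $\phi$ is $L$-Lipschitz and $\liminf_{\rho\to0}\beta(x,\rho)=0$,
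then $B$ is hypocomplex at every point over $Z(x)$. In particular this holds
wherever $\phi$ is differentiable, and hence for almost every $x$.
\item There is an $L$-Lipschitz $\phi$ such that, for every $x$ with $x_1=0$,
hypocomplexity fails on a nonempty open subset of the fiber over $Z(x)$.
\end{enumerate}
\end{theorem}

The first parts of both theorems are proved in \S\ref{eow}, and the second
parts in \S\ref{example}.

\begin{remark}
For $\phi=0$, it is noted in \cite{eg1} that hypocomplexity can be derived
from the theorem on tube structures in \cite{bt2} or from the Levi form
criterion in \cite{bct}. Neither applies to a general Lipschitz $\phi$: the
coefficients in (\ref{fields}) depend on $x$, and they are too rough for a
Levi form to be defined.
\end{remark}

\section{Analytic Discs}\label{discs}
In this section $L<1$, the cones $\G_\pm$ are fixed, and
$\omega=\omega(\G_+,\G_-)$. We write
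$$W_\pm=E+i\G_\pm,\qquad W_\pm(r)=W_\pm\cap\Omega(r).$$
Let $\T$ be the unit circle with normalized arc length, and let $\T_+$ and
$\T_-$ be its open upper and lower halves. An analytic disc is a continuous
map $D$ of the closed unit disc into $\C^n$ which is holomorphic in the
interior.

We say that a set $S$ is \emph{filled from} $\Omega(\rho)$ if there are an
arc $I\subset\T$ and compact sets
$$K\subset\Omega(\rho)\cap(E\cup W_+\cup W_-),\qquad
K_0\subset W_+(\rho)\cup W_-(\rho),$$
such that every point of $S$ is the center $D(0)$ of an analytic disc with
$D(\T)\subset K$ and $D(I)\subset K_0$. For a flat edge, discs of this kind
are the basis of Rudin's proof of the Edge of the Wedge Theorem \cite{ru}.

\begin{proposition}\label{fill}
In each of the following cases there is $\e\in(0,1)$, depending only on $L$
and $\G_\pm$, such that $\Omega(\e\rho)$ is filled from $\Omega(\rho)$:
\begin{enumerate}
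\item $L^2<\sin\omega$, and $\rho>0$ is arbitrary;
\item $\G_-=-\G_+$, and $\rho>0$ satisfies $\beta(0,\rho)<\e$.
\end{enumerate}
\end{proposition}

The hypothesis (\ref{sharp}) enters only through a uniqueness statement in
the Hardy space $H^2$ of the unit disc.

\begin{lemma}\label{unique}
Let $L^2<\sin\omega$, and let $\zeta$ be a $\C^n$-valued function in $H^2$.
Suppose that $|\Im\zeta|\leq L|\Re\zeta|$ almost everywhere on $\T$, and that
$\Re\zeta\in\G_\pm^\circ$ almost everywhere on $\T_\pm$. Then $\zeta=0$.
\end{lemma}

We shall deduce this from an inequality for the boundary values of a
holomorphic function on a strip. We use the unitary Fourier transform on
$\R$, with kernel $(2\pi)^{-1/2}e^{-i\lambda s}$. For a pair of functions
$\xi_\pm$ in $L^2(\R)$ we put $\|\xi\|^2=\|\xi_+\|^2+\|\xi_-\|^2$.

\begin{lemma}\label{ineq}
Let $|\theta|\leq\pi/4$ and $\Theta(\lambda)=\theta+i\pi\lambda/2$. Suppose
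that $G,F_\pm\in L^2(\R,\C^n)$ satisfy
\begin{equation}\label{shift}
\widehat F_\pm=e^{\pm i\Theta}\widehat G,
\end{equation}
and put $\xi_\pm=\Re F_\pm$ and $\eta_\pm=\Im F_\pm$. If
$p_\pm\in L^2(\R,\R^n)$ take values in $\G_\pm^\circ$, then for $0<\delta<1$,
$$\|\eta\|^2\geq(\sin\omega-\delta)\|\xi\|^2
-\frac4\delta\,\|\xi-p\|\,\|\xi+p\|.$$
\end{lemma}

\begin{proof}
Write $G=U+iV$ with $U,V$ real. Since
$\Theta(-\lambda)=\overline{\Theta(\lambda)}$, we have
$$\widehat\xi_\pm=\widehat U\cos\Theta\mp\widehat V\sin\Theta,\qquad
\widehat\eta_\pm=\widehat V\cos\Theta\pm\widehat U\sin\Theta .$$
For $0\leq a\leq1$ let
$$m_a(\lambda)=\frac{\cosh\pi\lambda-a}{\cosh\pi\lambda+a}.$$
Then $|\tan\Theta|^2=m_{a_0}$ with $a_0=\cos2\theta\in[0,1]$. In terms of
$u=(\widehat\xi_++\widehat\xi_-)/\sqrt2$ and
$w=(\widehat\xi_--\widehat\xi_+)/\sqrt2$, it follows that
$$\|\xi\|^2=\int\big(|u|^2+|w|^2\big),\qquad
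\|\eta\|^2=\int\big(m_{a_0}|u|^2+m_{a_0}^{-1}|w|^2\big).$$
Put $a=(1-\delta/2)a_0$ and $m=m_a$. Since $-2\leq\partial_am_a\leq0$, we
have $m-\delta\leq m_{a_0}\leq m$, and so
$$\|\eta\|^2\geq\int\big(m|u|^2+m^{-1}|w|^2\big)-\delta\|\xi\|^2.$$
The last integrand is identically equal to
\begin{multline*}
\big(m\cos^2\tfrac\omega2+m^{-1}\sin^2\tfrac\omega2\big)
\big(|u|^2+|w|^2\big)\\
+(m^{-1}-m)\big(|w|^2\cos^2\tfrac\omega2-|u|^2\sin^2\tfrac\omega2\big),
\end{multline*}
and the first factor here is at least
$2\cos\frac\omega2\sin\frac\omega2=\sin\omega$. Hence
$\|\eta\|^2\geq(\sin\omega-\delta)\|\xi\|^2+Q(\xi)$, where
$$Q(\xi)=\frac12\int(m^{-1}-m)\Big(\big(|\widehat\xi_+|^2
+|\widehat\xi_-|^2\big)\cos\omega
-2\Re\widehat\xi_+\cdot\overline{\widehat\xi_-}\,\Big).$$
As $0\leq m^{-1}-m\leq(1+a)/(1-a)\leq4/\delta$, the quadratic form $Q$ has
norm at most $4/\delta$. It therefore remains to show that $Q(p)\geq0$.

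We have the uniformly convergent expansion
$$m^{-1}-m=\frac{4a\cosh\pi\lambda}{\cosh^2\pi\lambda-a^2}
=4\sum_{j\ \mathrm{odd}}\frac{a^j}{\cosh^j\pi\lambda}.$$
The function $(\cosh\pi\lambda)^{-1/2}$ is positive definite. Indeed,
$\cosh\pi\lambda=\prod_{k\geq0}\big(1+\lambda^2/(k+\frac12)^2\big)$, and the
reciprocal square root of each factor is an average of Gaussians, because
$$(1+x)^{-1/2}=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-t(1+x)}\,dt.$$
By Bochner's theorem, the Fourier multiplier $(\cosh\pi\lambda)^{-j/2}$ is
therefore convolution with a probability measure $\nu_j$. The functions
$p^j_\pm=\nu_j*p_\pm$ take values in the closed convex sets $\G_\pm^\circ$,
and Plancherel's theorem gives
$$Q(p)=2\sum_{j\ \mathrm{odd}}a^j\int\Big(\big(|p_+^j|^2+|p_-^j|^2\big)
\cos\omega-2\,p_+^j\cdot p_-^j\Big).$$
Every integrand is nonnegative, since $\cos\omega\geq0$ and
$p^j_+\cdot p^j_-\leq|p^j_+||p^j_-|\cos\omega$.
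\end{proof}

\begin{proof}[Proof of Lemma~\ref{unique}]
Suppose that $\zeta\neq0$. Put $q=\Re(\zeta\cdot\zeta)$ and
$\kappa=(1-L^2)/(1+L^2)$. The inequality $|\Im\zeta|\leq L|\Re\zeta|$ is
equivalent to
\begin{equation}\label{kappa}
\kappa|\zeta|^2\leq\Re(\zeta\cdot\zeta).
\end{equation}
Transplant $\zeta$ to the strip $|\Im\sigma|<\pi/2$ by the conformal map
$\sigma\mapsto\tanh(\sigma/2)$. The lines $\R\pm i\pi/2$ correspond to
$\T_\pm$, and we denote boundary values at $s\pm i\pi/2$ by $\zeta_\pm(s)$
and $q_\pm(s)$. Since $\zeta\cdot\zeta\in H^1$, the Poisson formula gives
$$q(s)=\frac1{2\pi}\int_\R\frac{q_+(s')+q_-(s')}{\cosh(s-s')}\,ds',
\qquad s\in\R.$$
Together with (\ref{kappa}), this shows that on $\R$
\begin{equation}\label{harnack}
q>0,\qquad|q'|\leq q,\qquad\int_{s-1}^{s+1}|\zeta_\pm|^2\leq Cq(s).
\end{equation}

We now localize at a point where $q$ behaves like an exponential, as in the
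method of P\'olya peaks. Let $0<\e<1$; constants will not depend on $\e$. By
(\ref{harnack}), $q(s)e^{-2\e s^2}$ attains its maximum at some $s_0\in\R$.
Put $\gamma=2\e s_0$. Then $q'(s_0)=2\gamma q(s_0)$, so $|\gamma|\leq1/2$,
and
\begin{equation}\label{peak}
q(s_0+s)\leq q(s_0)\,e^{2\gamma s+2\e s^2},\qquad s\in\R.
\end{equation}
Set $\theta=\pi\gamma/2$ and
$$G(\sigma)=q(s_0)^{-1/2}\zeta(s_0+\sigma)\,e^{-\gamma\sigma-2\e\sigma^2},
\qquad F_\pm(s)=e^{\pm i\theta}G(s\pm i\pi/2).$$
These satisfy (\ref{shift}). Indeed, with the parameters fixed, this follows
from Cauchy's theorem if $\zeta$ is replaced by a polynomial in
$\tanh(\sigma/2)$. Such polynomials are dense in $H^2$, and the Gaussian
factor makes $G|_\R$ and $F_\pm$ depend continuously in $L^2(\R)$ on
$\zeta\in H^2$. Moreover $|G(0)|\geq1$, so the Poisson formula for $G$ gives
$\|F\|\geq c>0$.

We may write $F_\pm=e^{\mp2\pi i\e s}\widetilde F_\pm$, where
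$$\widetilde F_\pm(s)=q(s_0)^{-1/2}\zeta_\pm(s_0+s)\,
e^{-\gamma s-2\e s^2+\e\pi^2/2}$$
is a positive multiple of $\zeta_\pm(s_0+s)$. By (\ref{harnack}) and
(\ref{peak}), the integral of $|\widetilde F_\pm|^2$ over
$j\leq|s|\leq j+1$ is at most $Ce^{-2\e j^2}$. Consequently
$$\|F-\widetilde F\|^2\leq C\e^2\sum_{j\geq0}(j+1)^2e^{-2\e j^2}
\leq C\e^{1/2}\leq C'\e^{1/2}\|F\|^2 .$$
Fix $\delta>0$ with $L^2<\sin\omega-\delta$, and apply Lemma~\ref{ineq} with
$p_\pm=\Re\widetilde F_\pm$. As $\e\to0$ we obtain
$$L^2\|p\|^2\geq\|\Im\widetilde F\|^2
\geq(\sin\omega-\delta)\|p\|^2-o(1)\|F\|^2.$$
This is impossible, because $0<\|F\|^2=\|\widetilde F\|^2\leq2\|p\|^2$.
\end{proof}

The discs will be solutions of Bishop's equation \cite{bi}. Solving this
equation in Sobolev spaces is a known technique; see \cite{s}, and
\cite[Lemma 4.1]{lpw} for the $L^2$ contraction used below. The use of
holomorphic conormal lifts to compute variations of discs comes from
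Tumanov's theory of the defect \cite{tu}.

\begin{proof}[Proof of Proposition~\ref{fill}]
In this proof $\|\cdot\|$ is the norm of $L^2(\T)$. Let $H$ be the conjugate
function operator. It has norm $1$, and $X+iY$ lies in $H^2$ precisely when
$X=\int X-HY$. For $x\in\R^n$ and smooth $g:\T\to\R^n$, the equation
\begin{equation}\label{bishop}
X=x-H\big(\phi(X)+g\big)
\end{equation}
has a unique solution $X\in L^2(\T,\R^n)$ by the contraction principle. The
solutions for two sets of data, with $\phi$ and $\tilde\phi$ both
$L$-Lipschitz, satisfy
\begin{equation}\label{depend}
(1-L)\|X-\widetilde X\|\leq|x-\tilde x|+\|g-\tilde g\|
+\sup|\phi-\tilde\phi|.
\end{equation}
Since $H$ commutes with rotations, we may apply this to the rotations of $X$
and $g$. We find that $X\in W^{1,2}$ and $(1-L)\|X'\|\leq\|g'\|$. So $X$ is
continuous, and
\begin{equation}\label{size}
\sup|X-x|\leq2\pi\|g'\|/(1-L).
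\end{equation}
Thus $Z(X)+ig$ is the boundary value of an analytic disc $D$, with center
$$D(0)=Z(x)+i\Psi(x,g),\qquad
\Psi(x,g)=\int_\T\big(\phi(X)-\phi(x)+g\big).$$
By (\ref{depend}), $\Psi$ depends continuously on the data, and
$|\Psi(x,g)|\leq\|g\|/(1-L)$.

\smallskip
\emph{Case} (1). We first choose finitely many functions $g_j$, independently
of $\phi$. Let $\cZ$ be the set of $\C^n$-valued $\zeta\in H^2$ which satisfy
(\ref{kappa}) on $\T$ and have $|\Re\zeta(0)|=1$. Integrating (\ref{kappa})
gives $\kappa\|\zeta\|^2\leq1$. By the Poisson formula, (\ref{kappa}) holds
on $\T$ if and only if it holds at each point of the open disc. Hence $\cZ$
is weakly closed, and so weakly compact.

Let $\zeta\in\cZ$. By Lemma~\ref{unique}, for one of the two signs there is
$v\in\G_\pm$ such that $v\cdot\Re\zeta<0$ on a subset of $\T_\pm$ of positive
measure. So there is a nonnegative $\psi\in C_c^\infty(\T_\pm)$ for which
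$g=\psi v$ satisfies $\int g\cdot\Re\zeta<-1$. This condition on $\zeta$ is
weakly open. By compactness there are nonzero functions $g_1,\ldots,g_N$ of
this form, depending only on $L$ and $\G_\pm$, such that
\begin{equation}\label{cover}
\min_j\int_\T g_j\cdot\Re\zeta<-1\qquad\text{for all }\zeta\in\cZ.
\end{equation}
Write $g_a=\sum a_jg_j$. We claim that there is $C$, depending only on $L$
and $\G_\pm$, such that for all $x$, all $\lambda>0$, and all
$|y|\leq\lambda$,
\begin{equation}\label{hit}
\Psi(x,g_a)=y\qquad\text{for some }a\in[\lambda,C\lambda]^N.
\end{equation}
The mollifications of $\phi$ are $L$-Lipschitz and converge uniformly to
$\phi$. By continuity of $\Psi$ and compactness of the cube, we may therefore
assume that $\phi$ is smooth with bounded second derivatives.

To compute the variation of $\Psi$, fix $a$, let $X$ solve (\ref{bishop})
with $g=g_a$, and put $A=\phi'(X)$. For a unit vector $e\in\R^n$ the equation
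$\xi=e+H(A^T\xi)$ has a solution in $L^2$, again by contraction. Then
$\zeta=\xi-iA^T\xi$ belongs to $\cZ$, and $\Re\zeta(0)=e$. Let $X_s$ and
$D_s$ correspond to $g_a+sg_j$. The mean value property of
$\Im\big(\zeta\cdot(D_s-D)\big)$ reads
\begin{multline*}
e\cdot\big(\Psi(x,g_a+sg_j)-\Psi(x,g_a)\big)\\
=s\int_\T\xi\cdot g_j
+\int_\T\xi\cdot\big(\phi(X_s)-\phi(X)-A(X_s-X)\big).
\end{multline*}
The last integrand is bounded by $|\xi||X_s-X|\min(2,C_\phi|X_s-X|)$, and
$\|X_s-X\|=O(s)$. By the Cauchy--Schwarz inequality and dominated
convergence in measure, the last integral is $o(s)$. Since $e$ is arbitrary,
the partial derivatives of $\Psi$ in $a$ exist, and
\begin{equation}\label{variation}
e\cdot\partial_{a_j}\Psi(x,g_a)=\int_\T g_j\cdot\Re\zeta .
\end{equation}

Now choose $a\in[\lambda,\infty)^N$ to minimize
$$J(a)=|\Psi(x,g_a)-y|+\tfrac12\sum a_j .$$
If $\Psi(x,g_a)\neq y$, let $e$ be the unit vector in the direction of
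$\Psi(x,g_a)-y$. By (\ref{cover}) and (\ref{variation}),
$\partial_{a_j}J(a)<-\frac12$ for some $j$. This contradicts minimality, as
we are free to increase $a_j$. So $\Psi(x,g_a)=y$. Also
$\frac12\sum a_j\leq J(\lambda,\ldots,\lambda)$, which is at most a fixed
multiple of $\lambda$. This proves (\ref{hit}).

Take $\lambda=\e\rho$. If $\e$ is small enough, (\ref{size}) shows that the
discs given by (\ref{hit}) for $|x|,|y|<\lambda$ have $|X|\leq\rho/2$ and
$|g_a|\leq\rho/2$ on $\T$. Let $K$ consist of the points $Z(x')+ig_a(\tau)$
with $|x'|\leq\rho/2$, $a\in[\lambda,C\lambda]^N$, and $\tau\in\T$. Define
$K_0$ in the same way, with $\tau$ restricted to a closed arc $I$ on which
$g_1\neq0$. By convexity of the cones, $g_a(\tau)$ lies in
$\G_+\cup\G_-\cup\{0\}$, and in $\G_+\cup\G_-$ when $\tau\in I$. So $K$ and
$K_0$ are as required.

\smallskip
\emph{Case} (2). Choose $v$ so that $\G_+$ contains the closed unit ball
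about $v$, and choose nonnegative $\psi_\pm\in C_c^\infty(\T_\pm)$ of
integral $1$. For $p\in\R^n$ with $|p|\leq1$, put
$$g_p=\lambda\big(\psi_+(v+p)-\psi_-v\big),\qquad\text{so that}\quad
\int_\T g_p=\lambda p.$$
By (\ref{size}) there is $C\geq1$ such that $|X|,|g_p|\leq C\lambda$ whenever
$|x|\leq\lambda$. Take $\lambda=\rho/2C$ and $\e=1/8C$, so that
$\e\rho=\lambda/4$. The mean of $X$ is $x$, and $\phi$ is within $\e\rho$ of
an affine map on the ball of radius $\rho$. Hence
$$|\Psi(x,g_p)-\lambda p|\leq2\e\rho=\lambda/2 .$$
For $|x|,|y|<\e\rho$, the continuous map
$p\mapsto p+(y-\Psi(x,g_p))/\lambda$ therefore sends the closed unit ball
into itself. By Brouwer's theorem it has a fixed point, which gives a disc
with center $Z(x)+iy$. We define $K$ and $K_0$ as before, using a closed arc
on which $\psi_+>0$.
\end{proof}

\section{The Edge of the Wedge Theorem}\label{eow}
Let $L<1$, and let $f_\pm$ be holomorphic on $W_\pm(r)$. We must first say
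when $f_+$ and $f_-$ agree on $E$. We adapt the description of hyperfunction
boundary values by analytic functionals (see \cite[Chapter 9]{h} and
\cite{ct}), which needs neither smoothness of $E$ nor bounds on $f_\pm$.

Fix $\chi\in C_c^\infty(\{|x|<r\})$ with $\chi=1$ for $|x|\leq r/2$. For
$y\in\G_\pm$ with $|y|<r$, and for entire $h$, define
$$\mu^\pm_y(h)=\int\chi(x)\,(f_\pm h)(Z(x)+iy)\,dZ(x).$$
For $0<\delta<r$, let
$$|h|_\delta=\sup\big\{|h(Z(x)+iy)|:r/3<|x|<r,\ |y|<\delta\big\}.$$
If $u$ is Lipschitz with compact support, then $\int M_ju\,dZ=0$. This
follows from Stokes' theorem upon mollifying $u$ and $\phi$. Therefore
\begin{equation}\label{stokes}
\partial_{y_j}\mu_y^\pm(h)=-i\int(M_j\chi)(x)\,(f_\pm h)(Z(x)+iy)\,dZ(x).
\end{equation}
In particular, for $y,y'$ in a compact subset of $\G_\pm\cap\{|y|<\delta\}$,
\begin{equation}\label{same}
|\mu_y^\pm(h)-\mu_{y'}^\pm(h)|\leq C|h|_\delta .
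\end{equation}

\begin{definition}\label{match}
The functions $f_\pm$ have \emph{the same boundary value} if for each
$\delta\in(0,r)$ there are $y_\pm\in\G_\pm$ with $|y_\pm|<\delta$ and a
constant $C$ such that
$|\mu^+_{y_+}(h)-\mu^-_{y_-}(h)|\leq C|h|_\delta$ for all entire $h$.
\end{definition}

This holds if $f_+$ and $f_-$ extend continuously to $E\cap\Omega(r)$ and
agree there, as one sees by integrating (\ref{stokes}) along the segments
from $0$ to $y_\pm$. It also holds if $\phi$ is smooth and $f_\pm(Z+iy)$ have
a common limit in the sense of distributions as $y\to0$. In that case one
estimates the right side of (\ref{stokes}) by the uniform boundedness
principle and Cauchy's inequalities.

\begin{theorem}\label{eowt}
Let $L\geq0$, let $\G_\pm$ be cones, and let $\omega=\omega(\G_+,\G_-)$.
\begin{enumerate}
\item If $L^2<\sin\omega$, there is $\e>0$, depending only on $L$ and
$\G_\pm$, with the following property. If $\phi$ is $L$-Lipschitz and $f_\pm$
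are holomorphic on $W_\pm(r)$ with the same boundary value, then some
holomorphic function on $\Omega(\e r)$ equals $f_\pm$ on $W_\pm(\e r)$.
\item If $L^2\geq\sin\omega$, there are a piecewise linear $L$-Lipschitz
$\phi$ and a continuous function on $E\cup W_+\cup W_-$, holomorphic on
$W_\pm$, which does not extend holomorphically to any neighborhood of $Z(0)$.
\end{enumerate}
\end{theorem}

The second part is proved in \S\ref{example}. The first follows from
Proposition~\ref{fill}(1) and the next proposition. Its proof starts from the
Gaussian approximation of Baouendi and Treves \cite{bt1}. To allow arbitrary
growth at the edge, we add correction terms which make the convergence
geometric.

\begin{proposition}\label{extend}
Let $L<1$ and $c=(1-L)/10$. Suppose that $f_\pm$ are holomorphic on
$W_\pm(r)$ with the same boundary value, and that $\Omega(r')$ is filled from
$\Omega(cr)$, where $0<r'\leq cr$. Then some holomorphic function on
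$\Omega(r')$ equals $f_\pm$ on $W_\pm(r')$.
\end{proposition}

\begin{proof}
By scaling we may take $r=1$. For $0<t\leq1$ put
$$k_t(z)=(4\pi t)^{-n/2}e^{-z\cdot z/4t},\qquad
u_y^\pm(z,t)=\mu_y^\pm\big(k_t(z-\cdot)\big),$$
where $y\in\G_\pm$ and $|y|<c$. These functions are entire in $z$ and satisfy
$\partial_tu=\Delta u$, with $\Delta=\sum\partial_{z_j}^2$. Fix one of them
and call it $u$.

For $z=Z(x)+iy$ and $w=Z(x')+iy'$, convexity of the square gives
$|\Im(z-w)|^2\leq L|x-x'|^2+|y-y'|^2/(1-L)$. Hence
\begin{equation}\label{gauss}
\Re\big((z-w)\cdot(z-w)\big)\geq(1-L)|x-x'|^2-\frac{|y-y'|^2}{1-L}.
\end{equation}
If $z\in\Omega(c)$, $|x'|>1/3$, and $|y'|<c$, the right side is at least
$(1-L)\big((\frac7{30})^2-(\frac15)^2\big)>0$. So
$|k_t(z-\cdot)|_c=O(t)$, uniformly for $z\in\Omega(c)$. By (\ref{same}) and
Definition~\ref{match},
\begin{equation}\label{compare}
|u_y^\pm(z,t)-u(z,t)|\leq Ct\qquad\text{for }z\in\Omega(c),
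\end{equation}
uniformly for $y$ in compact subsets of $\G_\pm\cap\{|y|<c\}$.

We draw two conclusions. First, for $z=Z(x)+iy\in W_\pm(c)$,
$$u_y^\pm(z,t)=\int k_t\big(Z(x)-Z(x')\big)\,\chi(x')\,
f_\pm(Z(x')+iy)\,dZ(x').$$
The kernel has total integral $1$ with respect to $dZ(x')$. For smooth $\phi$
this follows from Stokes' theorem on deforming $\phi$ linearly to $0$, and
the general case follows by mollification. By (\ref{gauss}) the kernel is an
approximate identity. Thus, by (\ref{compare}), on each compact subset of
$W_\pm(c)$ the functions $u(\cdot,t)$ are uniformly bounded and converge to
$f_\pm$ as $t\to0$.

Second, let $K$, $K_0$, and $I$ be as in the definition of filling, and let
$\delta\in(0,1)$ be less than the distance from $K$ to $\partial\Omega(c)$.
There is a finite subset of $(\G_+\cup\G_-)\cap\{|y|<c\}$ such that, whenever
$z=Z(x)+iy$ is within $\delta$ of $K$, some $y'$ in this subset has
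$|y-y'|\leq3\delta$. Estimating $u^\pm_{y'}$ by (\ref{gauss}) and using
(\ref{compare}), we obtain
\begin{equation}\label{bad}
|u(z,t)|\leq C_\delta\,e^{C_0\delta^2/t}\qquad
\text{if }\operatorname{dist}(z,K)\leq\delta,
\end{equation}
where $C_0=3/(1-L)$. From now on only constants written $C_\delta$ depend on
$\delta$.

Define the entire functions
$$a_N(z,t)=\frac{(-t)^N}{N!}\,\Delta^Nu(z,t).$$
If $|u(\cdot,t)|\leq A$ on the ball of radius $\rho$ about $z$, Cauchy's
inequalities give $|\Delta^Nu(z,t)|\leq A(2nN/\rho)^{2N}$. So for $N\geq1$,
\begin{equation}\label{cauchy}
|a_N(z,t)|\leq A\,(4en^2Nt/\rho^2)^N .
\end{equation}
Enlarge $K_0$ so that it contains a ball in each of $W_+(r')$ and $W_-(r')$.
Since $u$ is bounded on a fixed neighborhood of $K_0$,
\begin{equation}\label{good}
|a_N(z,t)|\leq C(C_1Nt)^N\qquad\text{for }z\in K_0.
\end{equation}
Put $t_N=\delta^2/N$, and let $t_{N+1}\leq t\leq t_N$, so that
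$\delta^2/2\leq Nt\leq\delta^2$. Then $|a_N|\leq C(C_1\delta^2)^N$ on $K_0$,
while (\ref{bad}) and (\ref{cauchy}) give $|a_N|\leq C_\delta C_2^N$ on $K$.
Now $\log|a_N|$ is subharmonic on each of the filling discs. If $|I|$ denotes
the measure of $I$, it follows that
$$|a_N(z,t)|\leq C_\delta\big(C_2^{1-|I|}(C_1\delta^2)^{|I|}\big)^N
\qquad\text{for }z\in\Omega(r').$$
We fix $\delta$ so small that the expression raised to the power $N$ is at
most $\frac12$, and also $C_1\delta^2\leq\frac12$.

Let $P_N=a_0+\cdots+a_{N-1}$. By the heat equation, the sum for
$\partial_tP_N$ telescopes to $-Na_N/t$. Hence on $\Omega(r')$,
\begin{align*}
|P_{N+1}(z,t_{N+1})-P_N(z,t_N)|
&\leq|a_N(z,t_{N+1})|+N\int_{t_{N+1}}^{t_N}|a_N(z,t)|\,\frac{dt}t\\
&\leq2C_\delta\,2^{-N}.
\end{align*}
So $P_N(\cdot,t_N)$ converges uniformly on $\Omega(r')$ to a holomorphic
function $h$. On $K_0$, (\ref{good}) gives
$$|P_N(z,t_N)-u(z,t_N)|\leq C\sum_{j=1}^{N-1}\Big(\frac j{2N}\Big)^j
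\leq\frac CN\sum_{j\geq1}j2^{-j}\longrightarrow0 .$$
Thus $h=f_\pm$ on a ball in $W_\pm(r')$. Since $W_\pm(r')$ is connected,
$h=f_\pm$ on all of it.
\end{proof}

We can now return to the blow-up.

\begin{proof}[Proof of Theorems \ref{main}(1) and \ref{hypo}(1)]
Let $f$ be a solution on $\M(r)$ and put $\G_\pm=\pm\G$. Off $\Sigma$, $f$
defines holomorphic functions $f_\pm$ on $W_\pm(r)$. We claim that they have
the same boundary value.

After a real orthogonal change of coordinates, $\G\subset\{y_1>0\}$, so that
$(x,s,t)$ are coordinates on $\M(r)$. Choose a smooth function $\vartheta(t)$
of integral $1$ with compact support in $\{t:v(t)\in\G\}$. Given $\delta$,
choose $\psi\in C_c^\infty(\R)$, equal to $1$ near $0$, such that
$|sv(t)|<\delta$ on the support of $\psi(s)\vartheta(t)$. For entire $h$,
apply (\ref{weak}) to
$$\gamma=\chi(x)\psi(s)\vartheta(t)\,(h\circ b)\,dt,\qquad
dt=dt_2\wedge\cdots\wedge dt_n.$$
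We have $db\wedge d(h\circ b)=0$ and
$db\wedge ds\wedge dt=dZ\wedge ds\wedge dt$. Hence
$$\iint\psi'(s)\vartheta(t)\,\mu^{\operatorname{sgn}s}_{sv(t)}(h)\,ds\,dt
=-\int f\,(h\circ b)\,\psi\vartheta\;db\wedge d\chi\wedge dt .$$
The right side is bounded by $C|h|_\delta$; if $f$ is a distribution we use
Cauchy's inequalities here. The integral of $\psi'$ is $-1$ over $s>0$ and
$1$ over $s<0$. So by (\ref{same}), for any fixed $y_\pm\in\G_\pm$ of length
less than $\delta$, the left side differs from
$\mu^-_{y_-}(h)-\mu^+_{y_+}(h)$ by at most $C|h|_\delta$. This proves the
claim.

Suppose now that $h$ is a common holomorphic extension of $f_\pm$ to
$\Omega(r')$. Then $f-h\circ b$ is a solution on $\M(r')$ supported in
$\Sigma$. If it is locally integrable, it is zero. If $\phi$ is smooth and it
is a nonzero distribution, it is locally a finite sum
$\sum_{j\leq J}f_j(x,t)\delta_0^{(j)}(s)$ with $f_J\neq0$. Applying the first
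vector field in (\ref{fields}) and taking the coefficient of
$\delta_0^{(J+1)}(s)$ gives $f_J=0$, a contradiction. So in either case
$f=h\circ b$ on $\M(r')$.

Theorem~\ref{main}(1) now follows from Theorem~\ref{eowt}(1). For
Theorem~\ref{hypo}(1), translate so that $x=0$. A solution near $(0,0,l)$ is
defined on $\M(r)$ for some $r$ and some cone $\G$ meeting $l$. Take $\e$ as
in Proposition~\ref{fill}(2), and choose $\rho\leq cr$ with
$\beta(0,\rho)<\e$. Then Proposition~\ref{extend} gives the required
extension to $\Omega(\e\rho)$. Finally, $\beta(x,\rho)\to0$ at each point of
differentiability, and almost every point is of this kind by Rademacher's
theorem.
\end{proof}

\begin{remark}
Theorem~\ref{eowt}(1) extends to edges of positive CR dimension. Let
$E=\{(x+i\phi(x,w),w)\}\subset\C^n\times\C^m$, where $\phi$ is continuous and
is $L$-Lipschitz in $x$, with $L^2<\sin\omega$. Suppose that near a point of
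$E$ the function $f$ is holomorphic on the wedges $E+i(\G_\pm\times\{0\})$
and continuous on their union with $E$. For each nearby $w$, the theorem
extends $f(\cdot,w)$ to a ball independent of $w$. The extension is jointly
holomorphic when $z$ is confined to a smaller ball inside one wedge, so it is
jointly holomorphic throughout by Hartogs' lemma.
\end{remark}

\section{An Edge with a Crease}\label{example}
A single example proves the second parts of Theorems \ref{main}, \ref{hypo},
and~\ref{eowt}. Let $\G_\pm$ be cones, let $\alpha$ be the least angle
between their duals, and let $\omega=\min(\alpha,\pi/2)$. Choose orthonormal
coordinates in which
$$\xi_\pm=\big(\cos\tfrac\alpha2,\mp\sin\tfrac\alpha2,0,\ldots,0\big)
\in\G_\pm^\circ .$$
Since $\G_\pm$ is open, $\xi_\pm\cdot y>0$ on $\G_\pm$. Put
$k=\sqrt{\tan(\omega/2)}$ and
$$\phi(x)=k\big(|x_1|\cos\omega-x_2,\ x_1\sin\omega,\ 0,\ldots,0\big),\qquad
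\ell(z)=z_1+ikz_2 .$$
On either side of $\{x_1=0\}$, the first two columns of $\phi'$ have length
$k$ and inner product $\pm k^2\cos\omega$, and the other columns vanish. So
$$\|\phi'\|^2=k^2(1+\cos\omega)=\sin\omega,$$
and $\phi$ is $L$-Lipschitz whenever $L^2\geq\sin\omega$.

Since $1-k^2\sin\omega=\cos\omega$, at $z=Z(x)+iy$ we have
\begin{equation}\label{sector}
\Im\big((1\pm ik)\ell(z)\big)
=y_1\mp k^2y_2+k\,(|x_1|\pm x_1)\cos\omega .
\end{equation}
Let $R=\{-it:t\geq0\}$, and note that $\Im\big((1\pm ik)(-it)\big)=-t$. By
(\ref{sector}), $\ell(E)$ meets $R$ only at $0$. Moreover $\ell(W_\pm)$ does
not meet $R$. If $\alpha\leq\pi/2$, this is because $y_1\mp k^2y_2$ is a
positive multiple of $\xi_\pm\cdot y$, so that (\ref{sector}) is positive on
$W_\pm$. If $\alpha>\pi/2$, then $k=1$ and $\ell(z)=iy_1-y_2$. In this case
$\ell(z)\in R$ forces $y_2=0$ and $y_1\leq0$, and hence
$\xi_\pm\cdot y\leq0$.

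Take a branch of the square root on $\C\setminus R$, and set $\sqrt0=0$. Then
$f=\sqrt\ell$ is holomorphic on $W_\pm$ and continuous on
$E\cup W_+\cup W_-$. If $x_1=0$, then $\ell(Z(x))=0$. A holomorphic extension
$h$ of $f$ to a ball about such a point would satisfy $h^2=\ell$, which is
impossible because $d\ell\neq0$. This proves Theorem~\ref{eowt}(2).

Now let $\G_\pm=\pm\G$ and $\sin\omega\leq L^2<1$. For $\e>0$ the function
$\sqrt{\ell+i\e}$ is holomorphic on a neighborhood of $E\cup W_+\cup W_-$, so
its pull-back by $b$ is a solution on every $\M(r)$. Letting $\e\to0$ in
(\ref{weak}), we see that $f\circ b$ is a continuous solution. By the
preceding paragraph, it is not a holomorphic function of $b$ near any point
$(x,0,l)$ with $x_1=0$ and $l\cap\G\neq\emptyset$. This proves
Theorem~\ref{main}(2). Taking for $\G$ a circular cone of full aperture
$\arcsin L^2$ gives Theorem~\ref{hypo}(2).

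\end{document}
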